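\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathfrak H}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\SL{\operatorname{SL}}
\def\Lip{\operatorname{Lip}}
\def\scrK{{\mathcal K}}
\def\scrM{{\mathcal M}}

\begin{document}

\title[Almost modular forms at the critical exponent]{Holomorphic almost modular forms at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The series $\sum_n h(n^2z)$ is known to be a holomorphic almost modular form, and hence to have a limit distribution near the real axis, if the Fourier coefficients of $h$ are $O(k^{-\beta})$ with $\beta>\frac14$. All majorants of the coefficients for which this remains true are determined here: the convergence of one arithmetic series is necessary and sufficient. A central limit theorem is proved at the critical exponent $\beta=\frac14$ when that series diverges slowly. For decreasing coefficients this gives an exact criterion for the existence of a limit distribution without loss of variance.
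\end{abstract}

\maketitle

\section{Introduction}

{\em Holomorphic almost modular forms} were introduced by Marklof \cite{hamf}, following his work on the distribution of $n^2x$ modulo one \cite{almost}. Write $z=x+\i y$ and $e(z)=\exp(2\pi\i z)$. A holomorphic function $\xi(z)=\sum_{m\geq0}\widehat\xi_m e(mz)$ on the upper half plane $\HH$ is such a form (a {\sc hamf}) if for each $\epsilon>0$ some modular form $f_\epsilon$ of weight $\frac12$, for some $\Gamma_1(N)$, satisfies
\begin{equation}\label{defn}
\limsup_{M\to\infty}M^{-1/2}\sum_{m\leq M}|\widehat\xi_m-\widehat f_{\epsilon,m}|^2<\epsilon^2 .
\end{equation}
For $x$ uniform in $[0,1)$, the function $y^{1/4}\xi(z)$ then has a rotation-invariant limit distribution $\nu_\xi$ as $y\to0$ \cite[Sect.~4]{hamf}. The main examples are
\begin{equation}\label{xi}
\xi(z)=\sum_{n=1}^\infty h(n^2z),\qquad h(z)=\sum_{k=1}^\infty\widehat h_k\,e(kz),
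\end{equation}
which are shown in \cite[Sect.~3]{hamf} to be {\sc hamf}s if $|\widehat h_k|\leq Ck^{-\beta}$ with $\beta>\frac14$. Limit laws for theta sums go back to Jurkat and Van Horne \cite{JVH} and have been developed much further, see \cite{CM,GMO} and the references there. We know of no later weakening of the condition $\beta>\frac14$ for (\ref{xi}).

In this paper we find the optimal condition and study what happens beyond it. Theorem \ref{main} in Sect.~\ref{secmain} shows that a bound $|\widehat h_k|\leq b_k$ guarantees a limit distribution if and only if
\begin{equation}\label{crit}
\sum_{kl=\square}\frac{b_kb_l}{\sqrt{[k,l]}}<\infty .
\end{equation}
The sum is over pairs of positive integers whose product is a square, and $[k,l]$ is the least common multiple. Sufficiency is a small refinement of Marklof's calculation. Necessity rests on a tail estimate that holds uniformly for all {\sc hamf}s (Sect.~\ref{sectail}).

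If the coefficients are at most $k^{-1/4+o(1)}$ and the series diverges slowly, a different normalization produces a Gaussian limit (Theorem \ref{clt} in Sect.~\ref{secclt}). For instance, with $p$ running over the primes,
\begin{equation}\label{primes}
\frac{2y^{1/4}}{\sqrt{\log\log(1/y)}}\sum_{n=1}^\infty\sum_p p^{-1/4}e(pn^2z)
\end{equation}
converges in distribution to the standard complex Gaussian. In Sect.~\ref{secvar} we prove that for decreasing $\widehat h_k$ the slow divergence is also necessary: $\xi$, divided by its standard deviation, has a limit distribution of variance one if and only if
\begin{equation}
\sum_{k\leq K^2}\frac{\widehat h_k^2}{\sqrt k}\sim\sum_{k\leq K}\frac{\widehat h_k^2}{\sqrt k}\qquad(K\to\infty).
\end{equation}
We do not obtain a limit law for $\widehat h_k=k^{-1/4}$ itself. In that case at least two thirds of the variance is lost in any limit.

The proof of the tail estimate has the same shape as an argument of Lewko \cite{Lewko} for trigonometric polynomials with square frequencies: bound the function pointwise by an average of its modulus, and show that this average is rarely large. Lewko averages over rational translates, and we use hyperbolic circles. The derivation of a central limit theorem from mixing through cumulants follows Bj\"orklund and Gorodnik \cite{BG}. The spectral estimates needed for both arguments are collected in an appendix (Sect.~\ref{app}).

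\section{Theta series}

For a sequence $a=(a_k)_{k\geq1}$ let $a|_E$ be the sequence equal to $a$ on $E$ and zero elsewhere. Whenever the series make sense, put
\begin{equation}
\xi_a(z)=\sum_{k,n\geq1}a_k\,e(kn^2z),\quad
A(a)=\sum_{kl=\square}\frac{a_k\overline{a_l}}{\sqrt{[k,l]}},\quad
B(a)=\sum_k\frac{|a_k|^2}{\sqrt k}.
\end{equation}
Thus (\ref{xi}) is $\xi_{\widehat h}$. We also write
\begin{equation}
\|f\|_y^2=y^{1/2}\int_0^1|f(x+\i y)|^2dx .
\end{equation}
The {\em variance} of a probability measure $\nu$ on $\CC$ will mean $\int|w|^2\nu(dw)$.

An integer is of both forms $kn_1^2$ and $ln_2^2$ exactly when $kl=\square$ and it is of the form $[k,l]n^2$. Hence
\begin{equation}\label{coeff}
\sum_{m\leq M}|\widehat\xi_{a,m}|^2=\sum_{kl=\square}a_k\overline{a_l}\,\Big\lfloor\sqrt{M/[k,l]}\Big\rfloor\leq A(|a|)\sqrt M,
\end{equation}
and Parseval's identity gives
\begin{equation}\label{pars}
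\|\xi_a\|_y^2=\frac14\sum_{kl=\square}\frac{a_k\overline{a_l}}{\sqrt{[k,l]}}\,W([k,l]y),\qquad
W(t)=4\sqrt t\sum_{n\geq1}\e^{-4\pi n^2t}.
\end{equation}
Comparison with an integral shows $1-4\sqrt t\leq W(t)\leq1$. Also $W>0$, and $W(t)\gg1$ for $t\leq1$. In particular $\|\xi_a\|_y^2\leq\frac14A(|a|)$. For finitely supported $a$ we have $\|\xi_a\|_y^2\to\frac14A(a)$, so $A^{1/2}$ is a seminorm on such sequences.

\begin{lem}\label{mono}
If $b_1\geq b_2\geq\dots\geq0$, then $B(b)\leq A(b)\leq\zeta(\frac32)^2B(b)$.
\end{lem}

\begin{proof}
The diagonal terms give the lower bound. If $kl=\square$, then $k=dp^2$ and $l=dq^2$ with $p,q$ coprime, and $[k,l]=dp^2q^2$. By monotonicity,
\[
\sum_d\frac{b_{dp^2}^2}{\sqrt d}\leq\sum_d\frac1{p^2}\sum_{(d-1)p^2<k\leq dp^2}\frac{p\,b_k^2}{\sqrt k}=\frac{B(b)}p .
\]
Cauchy--Schwarz in $d$ now yields $A(b)\leq B(b)\sum_{p,q}(pq)^{-3/2}$.
\end{proof}

We use the spaces $\scrM_N=\Delta_1(N)\backslash\widetilde\SL(2,\RR)$, $4\mid N$, of \cite[Sect.~6]{hamf}. Here $\Delta_1(N)$ is the lift of $\Gamma_1(N)$ defined by the theta multiplier, and points have coordinates $(z,\phi)\in\HH\times\RR$. Functions on $\scrM_N$ have period $4\pi$ in $\phi$. Those of period $2\pi$ are the functions on $\Gamma_1(N)\backslash\SL(2,\RR)$. We say that $\Phi$ has {\em weight} $\ell\in\frac12\ZZ$ if $\Phi(z,\phi)=\Phi(z,0)\e^{-\i\ell\phi}$.

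Let $\langle\Phi\rangle$ be the mean of $\Phi$ for the Haar probability measure, and let $\|\Phi\|=\langle|\Phi|^2\rangle^{1/2}$. These are unchanged when $N$ is replaced by a multiple. Let $\|\Phi\|_{\Lip}$ be the sum of $\sup|\Phi|$ and the Lipschitz constant for a fixed left-invariant Riemannian metric. If $\Phi$ is continuous and grows in each cusp at most like a power $s<1$ of the height, then \cite[Th.~6.1]{almost}
\begin{equation}\label{equi}
\lim_{y\to0}\int_0^1\Phi(x+\i y,0)\,dx=\langle\Phi\rangle .
\end{equation}
It follows that $\Phi(kz,\phi)$ has the same mean as $\Phi$ for each integer $k\geq1$.

With $\theta(z)=\sum_{n\in\ZZ}e(n^2z)$, the function
\begin{equation}
\Theta_k(z,\phi)=\Theta_1(kz,\phi)=(ky)^{1/4}\theta(kz)\,\e^{-\i\phi/2}
\end{equation}
is defined on $\scrM_{4k}$. For finitely supported $a$ put $S_a=\frac12\sum_ka_kk^{-1/4}\Theta_k$. By (\ref{pars}) and (\ref{equi}),
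\begin{equation}\label{Sa}
S_a(z,0)=y^{1/4}\xi_a(z)+\tfrac12y^{1/4}\sum_ka_k,\qquad\|S_a\|^2=\tfrac14A(a).
\end{equation}

\begin{lem}\label{parity}
Let $\psi_1,\dots,\psi_m:\CC\to\CC$ be odd continuous functions such that $\prod_i\psi_i(\Theta_{k_i})$ is integrable. The mean of this product is zero unless $m$ is even and $k_1\cdots k_m$ is a square.
\end{lem}

\begin{proof}
The shift $\phi\mapsto\phi+2\pi$ multiplies the product by $(-1)^m$. Suppose next that $P=k_1\cdots k_m$ is not a square. Choose $d>0$ coprime to $P$ with $d\equiv1\bmod4$ and Jacobi symbol $(\frac Pd)=-1$, and choose $\gamma\in\Gamma_1(4)$ with bottom row $(c,d)$, $c=4P$. For $k\mid P$ the transformation law of $\theta$ gives
\[
\theta(k\gamma z)=\Big(\frac{c/k}d\Big)(cz+d)^{1/2}\theta(kz)=\Big(\frac kd\Big)\Big(\frac cd\Big)(cz+d)^{1/2}\theta(kz).
\]
So left translation by a lift $\widetilde\gamma\in\Delta_1(4)$ multiplies $\Theta_k$ by $(\frac kd)$, and the product by $-1$. This translation preserves means, because $\widetilde\gamma$ normalizes $\Delta_1(4P)$.
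\end{proof}

Define the truncation $\tau_M(w)=w\min(1,M/|w|)$. It is odd, and $\tau_M(\Theta_k)$ has weight $\frac12$.

\begin{lem}\label{trunc}
Uniformly in $k$ and $M\geq1$, we have $\|\Theta_k-\tau_M(\Theta_k)\|\ll M^{-1}$ and $\|\tau_M(\Theta_k)\|_{\Lip}\ll M$.
\end{lem}

\begin{proof}
Since $\Theta_k$ is a left translate of $\Theta_1$, we may take $k=1$. At height $v$ in a cusp we have $|\Theta_1|\ll v^{1/4}$. The square of the first norm is therefore $\ll\int_{M^4}^\infty v^{1/2}v^{-2}dv\ll M^{-2}$.

The Fourier expansion at each cusp shows that either $|\Theta_1|\asymp v^{1/4}$ and its left-invariant first derivatives are $O(v^{1/4})$, or $\Theta_1$ and these derivatives are bounded. So the derivatives are $O(1+|\Theta_1|)$ everywhere. The local Lipschitz constant of $\tau_M$ at $w$ is at most $\min(1,M/|w|)$, which gives the second bound.
\end{proof}

\section{Tails of the limit distribution}\label{sectail}

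\begin{thm}\label{tail}
Let $\xi$ be a {\sc hamf}. Then $\sigma_\xi=\lim_{y\to0}\|\xi\|_y$ exists, $\nu_\xi$ has variance $\sigma_\xi^2$, and
\begin{equation}\label{taileq}
\nu_\xi\{|w|>R\sigma_\xi\}\leq C_0R^{-25/8}\qquad(R>0).
\end{equation}
If $\sigma_\xi>0$, then $\nu_\xi\{|w|>\frac12\sigma_\xi\}\geq c_0$. The constants $C_0,c_0>0$ are absolute.
\end{thm}

\begin{proof}
First let $\xi=f\neq0$ be a modular form for $\Gamma_1(N)$. The function $u=y^{1/4}|f|$ is $\Gamma_1(N)$-invariant. By (\ref{equi}), its distribution on $\Gamma_1(N)\backslash\HH$ is that of $|w|$ under $\nu_f$, and $\sigma_f=\|u\|$. Normalize $f$ so that $\|u\|=1$.

Let $P_t$ be the operator that averages over hyperbolic circles of radius $t$. Given $z_0$, let $g$ be a M\"obius map of the unit disc onto $\HH$ with $g(0)=z_0$. Then
\[
u(g(w))=(1-|w|^2)^{1/4}|F(w)|,\qquad F=(g'/2)^{1/4}\,f\circ g,
\]
and $F$ is holomorphic. Bounding $|F(0)|$ by the mean of $|F|$ on the circle $|w|=\tanh(t/2)$, we get
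\begin{equation}
u(z_0)\leq\cosh(t/2)^{1/2}P_tu(z_0)\leq\e^{t/4}P_tu(z_0).
\end{equation}
For $R>2$ choose $t$ with $\e^{t/4}=R/2$. Where $u>R$ we have $P_tu>2$, and thus $P_t(u-\langle u\rangle)>1$. By Chebyshev's inequality and Lemma \ref{circle}, this set has measure
\[
\ll\e^{-25t/32}=(R/2)^{-25/8}.
\]
This proves (\ref{taileq}) for modular forms.

For general $\xi$, partial summation in (\ref{defn}) gives $\limsup_{y\to0}\|\xi-f_\epsilon\|_y\ll\epsilon$. Hence $\sigma_\xi$ exists and equals $\lim_{\epsilon\to0}\sigma_{f_\epsilon}$. Take a limit point, as $y\to0$, of the joint distribution of $y^{1/4}\xi$ and $y^{1/4}f_\epsilon$. By Fatou's lemma it is a coupling of $\nu_\xi$ and $\nu_{f_\epsilon}$ with mean square difference $O(\epsilon^2)$. So $\nu_{f_\epsilon}\to\nu_\xi$ weakly, with convergence of variances, and (\ref{taileq}) passes to the limit.

Finally, (\ref{taileq}) implies $\int|w|^3d\nu_\xi\ll\sigma_\xi^3$. H\"older's inequality gives
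\[
\tfrac34\sigma_\xi^2\leq\int_{|w|>\sigma_\xi/2}|w|^2d\nu_\xi\ll\sigma_\xi^2\,\nu_\xi\{|w|>\tfrac12\sigma_\xi\}^{1/3}.\qedhere
\]
\end{proof}

Selberg's eigenvalue conjecture would allow any exponent below $4$ in (\ref{taileq}). No exponent above $4$ is possible, as $\xi=\theta$ shows. Selberg's bound $\frac3{16}$ would give only the trivial exponent $2$.

\section{A necessary and sufficient condition}\label{secmain}

\begin{thm}\label{main}
For a sequence $b_k\geq0$ the following are equivalent.
\begin{itemize}
\item[(i)] For every holomorphic $h$ with $|\widehat h_k|\leq b_k$, the function {\rm(\ref{xi})} is a {\sc hamf}.
\item[(ii)] For every such $h$, the function $y^{1/4}\xi(x+\i y)$ has a limit distribution as $y\to0$.
\item[(iii)] $A(b)<\infty$, that is, {\rm(\ref{crit})} holds.
\end{itemize}
For non-increasing $b_k$ they are equivalent to $\sum_kb_k^2k^{-1/2}<\infty$.
\end{thm}

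\begin{proof}
Assume (iii). As in \cite{hamf}, approximate $\xi$ by the modular form $\frac12\sum_{k\leq K}\widehat h_k\theta(kz)$. By (\ref{coeff}), the left side of (\ref{defn}) is at most $A(b|_{(K,\infty)})$, which tends to zero. This proves (i), and (i) implies (ii) by Marklof's limit theorem.

Now suppose $A(b)=\infty$. We construct $h$ with $0\leq\widehat h_k\leq b_k$ for which the distributions of $y^{1/4}\xi$ are not tight. Since $A^{1/2}$ is a seminorm, $A(b|_{(K,L]})\to\infty$ as $L\to\infty$, for each fixed $K$.

Start with $K_1=1$. Given $K_j\geq j$, choose $L_j>K_j$ and $0<t_j\leq1$ such that $a^{(j)}=t_jb|_{(K_j,L_j]}$ has $A(a^{(j)})=j^2$. The diagonal terms show that $a^{(j)}_k\leq jk^{1/4}\leq k^{5/4}$. Let $\xi_j$ be the series with coefficient sequence $a^{(1)}+\dots+a^{(j)}$. It is a {\sc hamf}, and $\sigma_{\xi_j}\geq j/2$ by positivity. By Theorem \ref{tail} there is $y_j<1/j$ such that
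\[
y_j^{1/4}|\xi_j(x+\i y_j)|>j/4
\]
on a set of $x\in[0,1)$ of measure at least $c_0/2$. Choose $K_{j+1}>L_j$ so large that
\[
\sum_{k>K_{j+1}}\sum_{n\geq1}k^{5/4}\e^{-2\pi kn^2y_j}\leq1 .
\]

Put $\widehat h=\sum_ja^{(j)}$. Then $h$ is holomorphic, and $|\xi-\xi_j|\leq1$ on the line $y=y_j$. Hence $y_j^{1/4}|\xi|>j/4-1$ on a set of measure at least $c_0/2$, for every $j$. So (ii) fails.

The last assertion is Lemma \ref{mono}.
\end{proof}

The terms $k\neq l$ in (\ref{crit}) cannot be omitted in general. If $b_{j^2}=1/\log2j$ and $b_k=0$ otherwise, then $B(b)<\infty$. But $A(b)=\infty$, since $\sum_{i,j\leq J}1/[i,j]\gg(\log J)^3$.

\section{The central limit theorem}\label{secclt}

For $\xi$ as in (\ref{xi}), put
\begin{equation}
\sigma(y)=\|\xi\|_y,\qquad A_K=A\big(|\widehat h|\,\big|_{[1,K]}\big).
\end{equation}

\begin{thm}\label{clt}
Suppose that $\widehat h_k=O(k^{-\beta})$ for every $\beta<\frac14$, and that
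\begin{equation}\label{slow}
A_K\to\infty,\quad A_{K^2}\sim A_K\quad(K\to\infty),\qquad\sigma(y)^2\gg A_{1/y}\quad(y\to0).
\end{equation}
Then, for every bounded continuous $g:\CC\to\CC$,
\begin{equation}
\lim_{y\to0}\int_0^1g\Big(\frac{y^{1/4}\xi(x+\i y)}{\sigma(y)}\Big)dx=\frac1\pi\int_\CC g(w)\,\e^{-|w|^2}d^2w .
\end{equation}
\end{thm}

The last condition in (\ref{slow}) follows from the first two if $\widehat h_k\geq0$, or if $\widehat h$ is supported on squarefree integers. Indeed, in both cases all terms of (\ref{pars}) are non-negative, and those with $k,l\leq y^{-1/2}$ contribute $\gg A_{y^{-1/2}}$. In example (\ref{primes}) we have $A_K=\sum_{p\leq K}1/p$ and $\sigma(y)^2\sim\frac14\log\log(1/y)$.

\begin{proof}
We shorten the sum over $k$, truncate each theta series, and then compute moments on $\scrM_N$. The estimate for the cumulants is postponed to Lemma \ref{cum}. Implied constants may depend on $h$.

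{\em Step 1: shortening the sum.} Write each $k$ as $rj^2$ with $r$ squarefree, and set
\[
\lambda_r=\max\Big\{\log3r,\ \sup_{j\geq1}\,r^{1/4}j^{2/5}|\widehat h_{rj^2}|\Big\}.
\]
The hypothesis on $\widehat h$ gives
\begin{equation}\label{lambda}
\lambda_r\ll_\epsilon r^\epsilon,\qquad|\widehat h_{rj^2}|\leq\lambda_rr^{-1/4}j^{-2/5},\qquad\sum_r\frac1{r\lambda_r^2}<\infty .
\end{equation}
By (\ref{slow}), $A_{y^{-\delta}}\sim A_{y^{-2}}$ for each fixed $\delta>0$. A diagonal argument gives $K=K(y)\to\infty$ with $K=y^{-o(1)}$ and $A_K\sim A_{y^{-2}}$. Put
\[
\scrK=\{k=rj^2\leq K:\ j\leq\lambda_r^{10}\},\qquad a=\widehat h|_\scrK .
\]
We claim that
\begin{equation}\label{step1}
\|\xi-\xi_a\|_y=o(\sigma(y)).
\end{equation}
The terms with $k>y^{-2}$ contribute $o(1)$, uniformly in $x$. By (\ref{pars}), those with $K<k\leq y^{-2}$ have squared norm at most $A_{y^{-2}}-A_K=o(\sigma(y)^2)$. The remaining terms have squared norm at most
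\[
\sum_r\frac{\lambda_r^2}r\sum_{i,j>\lambda_r^{10}}\frac{(ij)^{-2/5}}{[i,j]}
\leq\sum_r\frac1{r\lambda_r^2}\sum_{i,j\geq1}\frac{(ij)^{-1/5}}{[i,j]}\ll1 .
\]
Since $\sigma(y)\to\infty$, this proves (\ref{step1}).

Let $S=S_a=\sum_{k\in\scrK}c_k\Theta_k$, where $c_k=\frac12\widehat h_kk^{-1/4}$. By (\ref{Sa}), $S(z,0)=y^{1/4}\xi_a(z)+o(1)$. So it suffices to prove that $S(z,0)/\sigma(y)$ has the Gaussian limit. Moreover, (\ref{pars}) and the bounds for $W$ give $\|\xi_a\|_y^2=\frac14A(a)+O(K^2y^{1/2})$. Hence
\begin{equation}\label{Snorm}
\|S\|\sim\sigma(y).
\end{equation}

{\em Step 2: truncation.} For $k=rj^2\in\scrK$ put $X_k=\tau_{\lambda_r^3}(\Theta_k)$, and define
\begin{equation}
T=\sum_{k\in\scrK}c_kX_k,\qquad S^*=\sum_{k\in\scrK}c_k\tau_K(\Theta_k).
\end{equation}
By (\ref{lambda}),
\begin{equation}\label{csum}
\sum_{j\leq\lambda_r^{10}}|c_{rj^2}|\leq\lambda_rr^{-1/2}\sum_{j\leq\lambda_r^{10}}j^{-9/10}\ll\lambda_r^2r^{-1/2}.
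\end{equation}
The functions $\Theta_k-X_k$ belonging to different $r$ are orthogonal, by Lemma \ref{parity}. Lemma \ref{trunc} therefore gives
\begin{equation}\label{ST}
\|S-T\|^2\ll\sum_r\big(\lambda_r^2r^{-1/2}\lambda_r^{-3}\big)^2\ll1,\qquad
\|S-S^*\|\ll\frac1K\sum_{k\leq K}|c_k|\ll1 .
\end{equation}

Both $T$ and $T^2$ have non-zero weight, so $\langle T\rangle=\langle T^2\rangle=0$. By (\ref{Snorm}) and (\ref{ST}), $\langle|T|^2\rangle\sim\sigma(y)^2$. Lemma \ref{cum} shows that the joint cumulants of $T/\sigma(y)$ and its conjugate of order at least three tend to zero. Hence all mixed moments of $T/\sigma(y)$, taken on $\scrM_N$, converge to those of the standard complex Gaussian.

{\em Step 3: return to the horocycle.} Consider a product of $m$ of the functions $X_k$, $\tau_K(\Theta_k)$ and their conjugates, with $k\in\scrK$. It has a weight, it is defined on some $\scrM_N$ with $N\leq4K^m$, and its Lipschitz norm is $O_m(K^m)$ by Lemma \ref{trunc}. By Lemma \ref{horo}, its integral over $\{(x+\i y,0):0\leq x<1\}$ differs from its mean by $O_m(K^{2m}y^{1/15})$.

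Since $K=y^{-o(1)}$, these errors still add up to $o(1)$ when we expand a fixed polynomial in $T$, $S^*$ and their conjugates. This has two consequences. First, $T(z,0)/\sigma(y)$ converges in distribution to the Gaussian, by the method of moments. Second, by (\ref{ST}),
\[
\int_0^1|(S^*-T)(x+\i y,0)|^2dx=\|S^*-T\|^2+o(1)\ll1 .
\]
So $S^*(z,0)/\sigma(y)$ has the same limit.

Finally, for $k\leq K$ and small $y$,
\[
\int_0^1|\Theta_k(x+\i y,0)|^2dx=(ky)^{1/2}+W(ky)\leq2 .
\]
By Chebyshev's inequality, $|\Theta_k(z,0)|\leq K$ for all $k\leq K$ outside a set of $x$ of measure at most $2/K$. Off this set $S(z,0)=S^*(z,0)$, which completes the proof.
\end{proof}

\begin{lem}\label{cum}
For $m\geq3$, every joint cumulant of order $m$ of $T$ and $\overline T$, taken with respect to $\langle\,\cdot\,\rangle$, is $O_m(1)$ uniformly in $K$.
\end{lem}

\begin{proof}
Recall that, with $Y_J=\prod_{i\in J}Y_i$,
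\begin{equation}\label{kappa}
\kappa(Y_1,\dots,Y_m)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{J\in\mathcal P}\langle Y_J\rangle,
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,m\}$. This is multilinear, and it vanishes if the variables split into two non-empty independent groups. We must bound
\begin{equation}\label{total}
\sum_{k_1,\dots,k_m\in\scrK}|c_{k_1}\cdots c_{k_m}|\,|\kappa(Y_1,\dots,Y_m)|,
\end{equation}
where each $Y_i$ is $X_{k_i}$ or its conjugate.

Write $k_i=r_ij_i^2$. For non-empty $I\subset\{1,\dots,m\}$, let $d_I$ be the product of the primes that divide $r_i$ precisely for $i\in I$. Then $r_i=\prod_{I\ni i}d_I$. By Lemma \ref{parity} and (\ref{kappa}), $\kappa=0$ unless $k_1\cdots k_m$ is a square. We may thus assume that $d_I=1$ whenever $|I|$ is odd.

Let $D=\max_Id_I$. Since $r_i\leq D^{2^m}$, the quantities $\lambda_{r_i}$, $j_i$ and $\sup|Y_i|$ are all $O(D^\epsilon)$. Here $\epsilon>0$ is arbitrarily small and may change from line to line. We claim that
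\begin{equation}\label{claim}
|\kappa|\prod_ir_i^{-1/2}=|\kappa|\prod_Id_I^{-|I|/2}\ll D^{-1/3+\epsilon}\prod_Id_I^{-1}.
\end{equation}
If $D=1$, or if $D=d_I$ with $|I|\geq4$, this follows from the trivial bound $\kappa\ll D^\epsilon$.

Suppose then that $D=d_I$ with $|I|=2$. Let $d$ be the largest divisor of $d_I$ coprime to $2j_1\cdots j_m$, so that $d\gg D^{1-\epsilon}$. Every prime factor of $d$ divides $k_i$ exactly once for $i\in I$, and divides no other $k_i$. We show that, for all $J\subset\{1,\dots,m\}$,
\begin{equation}\label{factor}
\langle Y_J\rangle=\langle Y_{J\cap I}\rangle\langle Y_{J\setminus I}\rangle+O(d^{-1/3}D^\epsilon).
\end{equation}
This is trivial if $d=1$ or $J\cap I=\emptyset$. Let $d>1$. If $|J\cap I|=1$, or if $J\supset I$ and $|J|$ is odd, then both $\langle Y_J\rangle$ and the product on the right vanish by Lemma \ref{parity}.

There remains the case where $J\supset I$ and $|J|$ is even. Then $Y_I(z,\phi)=\Phi(dz,\phi)$, where $\Phi$ is a product of two truncated functions $\Theta_{k_i/d}$, $i\in I$, or their conjugates. Both $\Phi$ and $Y_{J\setminus I}$ are functions on $\Gamma_1(N)\backslash\SL(2,\RR)$ with $N=4k_1\cdots k_m/d^2$, and $N$ is coprime to $d$. Lemma \ref{hecke} gives (\ref{factor}).

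Now insert (\ref{factor}) in (\ref{kappa}). The main terms form the cumulant of a family in which $(Y_i)_{i\in I}$ is independent of the other variables. That cumulant is zero, because $m\geq3$. So $\kappa\ll d^{-1/3}D^\epsilon$, and (\ref{claim}) follows.

Summing over the $j_i$ by (\ref{csum}), we find that (\ref{total}) is
\[
\ll\sum_{(d_I)}D^{-1/4}\prod_Id_I^{-1}\leq\zeta(1+2^{-m-2})^{2^m}.\qedhere
\]
\end{proof}

Some decay of $\widehat h_k$ is needed in Theorem \ref{clt}. Take $\widehat h_k=1$ for squares of primes and $\widehat h_k=0$ otherwise. Then $A_K\sim(\log\log K)^2$, so (\ref{slow}) holds. Here $\xi=\sum_n\omega(n)e(n^2z)$, where $\omega(n)$ counts the prime factors of $n$. Tur\'an's variance estimate for $\omega(n)$ shows that the limit distribution is that of a multiple of $y^{1/4}\theta$, which is not Gaussian.

\section{The variance}\label{secvar}

For decreasing coefficients we can say exactly when the variance survives in the limit. No rate of decay is assumed.

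\begin{thm}\label{exact}
Let $\widehat h_1\geq\widehat h_2\geq\dots\geq0$ with $\widehat h_1>0$, and put $B_K=\sum_{k\leq K}\widehat h_k^2k^{-1/2}$.
\begin{itemize}
\item[(i)] The function {\rm(\ref{xi})} is a {\sc hamf} if and only if $B_K$ is bounded.
\item[(ii)] The function $y^{1/4}\xi(x+\i y)/\sigma(y)$ has a limit distribution of variance one if and only if $B_{K^2}\sim B_K$ as $K\to\infty$.
\item[(iii)] If $B_{K^2}\sim B_K$ and $B_K\to\infty$, this limit is the standard complex Gaussian.
\end{itemize}
\end{thm}

\begin{proof}
Write $\widehat h_K=\widehat h_{\lfloor K\rfloor}$ for real $K\geq1$. Lemma \ref{mono}, the diagonal terms of (\ref{pars}) and monotonicity give
\begin{equation}\label{three}
A_K\asymp B_K,\qquad\sigma(y)^2\gg B_{1/y},\qquad\widehat h_K^2\sqrt K\ll B_K .
\end{equation}
Part (i) follows from Theorem \ref{main} and the fact that $\sigma(y)$ is bounded for a {\sc hamf}. When $B_K$ is bounded, the limit in (ii) has variance one by Theorem \ref{tail}.

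Suppose $B_{K^2}\sim B_K\to\infty$. Then $B_K\ll\log2K$, so $\widehat h_k\ll k^{-1/4}(\log2k)^{1/2}$. Let $b_k=\min(\widehat h_k,\widehat h_K)$ for $k\leq K^2$, and $b_k=0$ otherwise. This sequence is non-increasing and dominates $\widehat h|_{(K,K^2]}$. By Lemma \ref{mono}, for large $K$,
\[
A\big(\widehat h|_{(K,K^2]}\big)\ll\widehat h_K^2\sqrt K+B_{K^2}-B_K\ll B_{K^2}-B_{\sqrt K}=o(A_K).
\]
Hence $A_{K^2}\sim A_K$ by the triangle inequality, and Theorem \ref{clt} applies. This proves (iii) and the sufficiency in (ii).

For the necessity, let $1\leq K\leq1/y$ and let $\xi^{(K)}$ be the part of $\xi$ with $k\leq K$. For each $n\geq1$ and small $y$, Abel summation gives
\[
\Big|\sum_{k>K}\widehat h_ke(kn^2z)\Big|\ll\widehat h_K\,\e^{-2\pi Kn^2y}\min\Big(\frac1y,\frac1{|\sin\pi n^2x|}\Big).
\]
Integrating over $x$, summing over $n$ and using (\ref{three}), we obtain
\begin{equation}\label{L1}
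\frac{y^{1/4}}{\sigma(y)}\int_0^1|\xi-\xi^{(K)}|\,dx\ll\frac{\widehat h_K\log(1/y)}{\sigma(y)K^{1/2}y^{1/4}}\ll\frac{\log(1/y)}{K^{3/4}y^{1/4}} .
\end{equation}
Take $K=y^{-1/2}$, so that the right side tends to zero. If $y^{1/4}\xi/\sigma(y)$ has a limit distribution of variance one, then $y^{1/4}\xi^{(K)}/\sigma(y)$ has the same limit. Fatou's lemma gives $\|\xi^{(K)}\|_y\geq(1-o(1))\sigma(y)$.

On the other hand, all terms of (\ref{pars}) are non-negative. Keeping the diagonal terms with $K<k\leq K^2=1/y$, we have
\[
\sigma(y)^2-\|\xi^{(K)}\|_y^2\gg B_{K^2}-B_K,\qquad\text{while}\qquad\|\xi^{(K)}\|_y^2\leq A_K\ll B_K .
\]
Therefore $B_{K^2}-B_K=o(B_K)$.
\end{proof}

The coefficients $\widehat h_k=k^{-1/4}(\log2k)^{-\gamma}$ show all three possibilities. For $\gamma>\frac12$ the function $\xi$ is a {\sc hamf}. For $\gamma=\frac12$ the limit is Gaussian, with $\sigma(y)^2\asymp\log\log(1/y)$. For $0\leq\gamma<\frac12$ there is no limit distribution of variance one.

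When $\gamma=0$, the parametrization in Lemma \ref{mono} gives $A_K\sim c\log K$ and $4\sigma(y)^2\sim c\log(1/y)$, with $c=\zeta(\frac32)^2/\zeta(3)$. The right side of (\ref{L1}) tends to zero already for $K=y^{-1/3-\epsilon}$. So every limit point of the distributions of $y^{1/4}\xi/\sigma(y)$ has variance at most $\frac13$. We expect a Gaussian limit of variance exactly $\frac13$, but cannot prove it. Step 3 above requires $K=y^{-o(1)}$, and this problem involves all $k$ up to $y^{-1/3}$.

\section{Appendix: Spectral estimates}\label{app}

We use the bounds of Kim and Sarnak \cite[App.~2]{Kim}, with $\delta=\frac7{64}$, in the following form. They hold for every $N$.
\begin{itemize}
\item[(a)] On functions of mean zero, the spectrum of the Laplacian of $\Gamma_1(N)\backslash\HH$ lies in $[\frac14-\delta^2,\infty)$.
\item[(b)] For a prime $p\nmid N$, the Hecke operator, normalized as an average over $p+1$ points, has norm at most $\sqrt p\,(p^\delta+p^{-\delta})/(p+1)$ on the functions of mean zero in $L^2(\Gamma_1(N)\backslash\SL(2,\RR))$.
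\end{itemize}
The three consequences below are standard in kind. We give proofs because the dependence on $N$ matters. All implied constants in this section are absolute.

\begin{lem}\label{circle}
If $v\in L^2(\Gamma_1(N)\backslash\HH)$ has mean zero, then $\|P_tv\|\ll\e^{-25t/64}\|v\|$.
\end{lem}

\begin{proof}
At the point $\frac14-s^2$ of the spectrum, $P_t$ acts as multiplication by the spherical function
\[
\varphi_s(t)=\frac1\pi\int_0^\pi\big(\e^t\cos^2\tfrac\alpha2+\e^{-t}\sin^2\tfrac\alpha2\big)^{s-1/2}d\alpha .
\]
By (a), $s\in\i\RR\cup[0,\delta]$. For real $s$ this function is even and convex in $s$, so $|\varphi_s(t)|\leq\varphi_\delta(t)$ on the spectrum. Dropping the term with $\e^{-t}$ shows that $\varphi_\delta(t)\ll\e^{(\delta-1/2)t}$.
\end{proof}

\begin{lem}\label{hecke}
Let $\Phi,\Psi\in L^2(\Gamma_1(N)\backslash\SL(2,\RR))$, and let $d$ be squarefree and coprime to $N$. Put $\Phi_d(z,\phi)=\Phi(dz,\phi)$. Then
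\[
\langle\Phi_d\Psi\rangle=\langle\Phi\rangle\langle\Psi\rangle+O\big(d^{-1/3}\|\Phi\|\,\|\Psi\|\big).
\]
\end{lem}

\begin{proof}
The function $\Phi_d$ is invariant under $\Gamma_1(N)\cap\Gamma_0(d)$. We may replace it by its average over the cosets of this group in $\Gamma_1(N)$. Up to a unitary diamond operator, that average is the product of the normalized Hecke operators at the primes $p\mid d$, applied to $\Phi$. Now use (b), noting that $\frac12-\delta>\frac13$.
\end{proof}

\begin{lem}\label{horo}
Let $\Phi$ be a bounded Lipschitz function of some weight $\ell$ on $\scrM_N$. For $0<y\leq1$,
\[
\int_0^1\Phi(x+\i y,0)\,dx=\langle\Phi\rangle+O\big(Ny^{1/15}\|\Phi\|_{\Lip}\big).
\]
\end{lem}

\begin{proof}
We may assume $\langle\Phi\rangle=0$. Let $n_x$, $\overline n_u$ and $g_y$ be the lifts of the upper unipotent, lower unipotent and diagonal one-parameter subgroups, so that $(x+\i y,0)=n_xg_y$.

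Let $\pi$ be the representation generated by the right translates of $\Phi$. Its tensor square is a tempered representation of $\SL(2,\RR)$. For $\ell\in\ZZ$ this follows from (a) and \cite{CHH}, since the irreducible constituents of $\pi$ have $K$-finite matrix coefficients in $L^4$. For $\ell\notin\ZZ$, the central element $\phi\mapsto\phi+\pi$ acts on the representation by the scalar $\pm\i$. So $-1\in\SL(2,\RR)$ acts on the tensor square by $-1$, and every such unitary representation is tempered by Bargmann's classification \cite{Bargmann}.

In a tempered representation, the matrix coefficients of unit weight vectors are bounded by Harish-Chandra's function \cite{CHH}, which is $O(y^{1/2}\log(2/y))$ at $g_y$. Decomposing a smooth function $w$ into weights, we obtain
\begin{equation}\label{mix}
|\langle\Phi(\,\cdot\,g_y)\,w\rangle|\ll y^{1/5}\|\Phi\|\big(\|w\|+\|\partial_\phi w\|\big).
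\end{equation}

We now apply Margulis' thickening argument. For small $\eta>0$, let $\rho$ be a fixed smooth probability density rescaled to have support in $[-\eta,\eta]$. Push the measure $\rho(s)\rho(u)\,dx\,ds\,du$ forward by
\[
(x,s,u)\mapsto n_xg_{2\e^s}\overline n_u,\qquad x\in\RR/\ZZ .
\]
The image lies above height one in the cusp at infinity, so this map is injective on the support. As $\scrM_N$ has volume $O(N^2)$, the resulting measure has a smooth density $w$, relative to the Haar probability measure, with $\|w\|+\|\partial_\phi w\|\ll N\eta^{-2}$.

The point $n_xg_{2\e^s}\overline n_ug_{y/2}=n_xg_yg_{\e^s}\overline n_{uy/2}$ lies within distance $O(\eta)$ of $n_xg_y$. Hence, by (\ref{mix}),
\[
\int_0^1\Phi(n_xg_y)\,dx=\langle\Phi(\,\cdot\,g_{y/2})\,w\rangle+O(\eta\|\Phi\|_{\Lip})\ll\big(N\eta^{-2}y^{1/5}+\eta\big)\|\Phi\|_{\Lip}.
\]
Take $\eta$ to be a small constant times $y^{1/15}$.
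\end{proof}

\end{document}
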